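\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsthm,amssymb,amsmath}
\usepackage[margin=2.5cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\T}{\mathbf{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Zero}{\mathrm{Zero}}
\newcommand{\Int}{\mathrm{Int}\,}
\newcommand{\id}{\mathrm{id}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\renewcommand{\thethmA}{\Alph{thmA}}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{A counterexample to the common zero conjecture\\ for $C^1$ commuting vector fields on $3$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
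Bonatti and Santiago conjectured that two commuting $C^1$ vector fields on a $3$-manifold have a common zero in every region where one of them has non-zero Poincar\'e-Hopf index. We disprove this conjecture. For every $\alpha<1/2$ we construct commuting vector fields $X,Y$ of class $C^{1+\alpha}$ on an open subset of $\R^3$ such that $Y$ never vanishes and $X$ has index $-1$ in a relatively compact open set. No periodic orbit of $Y$ lies in the collinearity locus, so the $C^3$ theorem of Alvarez, Bonatti and Santiago also fails in this regularity. As the original formulation of the conjecture permits, the vector fields are not complete.
\end{abstract}

\section{Introduction}

Two commuting vector fields generate a local action of $\R^2$, whose fixed points are their common zeros. The zeros of a single vector field are detected by the Poincar\'e-Hopf index, and one would like to know whether the index detects common zeros as well. The first answer is due to Lima \cite{Lima}: on a closed surface of non-zero Euler characteristic, commuting vector fields always vanish together somewhere.

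Closed $3$-manifolds have zero Euler characteristic, so in dimension $3$ the question has to be localized. Bonatti did so in \cite[Probl\`eme 2]{B}. His question became a conjecture in \cite{BS}, and is the subject of \cite{ABS}.

\paragraph{Conjecture --} \emph{Suppose that two $C^1$ vector fields $X,Y$ on a $3$-manifold commute. Then they have a common zero in every relatively compact open set $U$ for which $\Zero(X)\cap\partial U=\emptyset$ and $\Ind(X,U)\neq0$.}

\medskip
Bonatti \cite{B} proved this for analytic vector fields. The later results involve the \emph{collinearity locus}, the set where $X$ and $Y$ are linearly dependent. Bonatti and Santiago \cite{BS} proved the conjecture in class $C^1$ when this set lies in a closed $C^1$ surface. Alvarez, Bonatti and Santiago proved it in class $C^3$ when $Y$ preserves a transverse $C^3$ plane field, and in the following case, which is their main theorem.

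\begin{thm}[Alvarez-Bonatti-Santiago \cite{ABS}]\label{t.ABS}
Let $X,Y$ be commuting $C^3$ vector fields on a $3$-manifold, and $U$ a relatively compact open set with $\Zero(X)\cap\partial U=\Zero(Y)\cap U=\emptyset$. If each periodic orbit of $Y$ lying in $U$ and in the collinearity locus has a multiplier off the unit circle, then $\Ind(X,U)=0$.
\end{thm}

\paragraph{Main results --} We show that some regularity beyond $C^1$ is necessary, even under the dynamical hypothesis of Theorem \ref{t.ABS}.

\begin{thmA}\label{t.main}
Let $0<\alpha\leq\beta$ with $\alpha+\beta<1$. There exist an open set $M\subset\R^3$, commuting vector fields $X$ of class $C^{1+\alpha}$ and $Y$ of class $C^{1+\beta}$ on $M$, and a relatively compact open set $U\subset M$ such that
\begin{itemize}
\item $Y$ has no zero;
\item $\Zero(X)\cap\partial U=\emptyset$ and $\Ind(X,U)=-1$;
\item the collinearity locus contains no periodic orbit of $Y$.
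\end{itemize}
\end{thmA}

\begin{cor}
The conjecture is false. Both the conjecture and the statement of Theorem \ref{t.ABS} fail in class $C^{1+\alpha}$ for every $\alpha<1/2$. They also fail with $X$ of class $C^1$ and $Y$ of class $C^{1+\beta}$, for every $\beta<1$.
\end{cor}

\begin{rem}\label{r.complete}
Commuting means $[X,Y]=0$, or equivalently that the local flows commute. This is the setting of \cite{BS}, which explicitly allows incomplete vector fields. The conjecture is stated in the same generality in \cite{ABS}, but the proofs there are written for complete vector fields. Our vector fields are incomplete, and we do not decide the conjecture for complete ones.
\end{rem}

The construction borrows three classical ideas. The regularity comes from packing many small pieces in a two-dimensional region, as in Whitney's function which is not constant on an arc of critical points \cite{W}. Motions are slowed down in nested solid tori, as in the example of Bowen and Franks \cite{BF}. Holonomies are decomposed by means of the simplicity of diffeomorphism groups, as in Thurston's work on foliations \cite{Th}.

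\paragraph{Overview of the article --} Section \ref{s.prelim} reduces commutation to two equations for time-dependent planar data, and ends with the strategy. Section \ref{s.cut} develops a way of cutting and pasting planar flows. Section \ref{s.model} uses it to build one step of a self-similar construction, which Section \ref{s.proof} iterates to prove Theorem \ref{t.main}. Section \ref{s.conclusion} lists what is left open.

\section{Reduction to planar data}\label{s.prelim}

\subsection{Quadruples}

Let $\T=\R/\Z$, and write $(z,t)=(x,y,t)$ for a point of $\R^2\times\T$. A \emph{quadruple} $\Xi=(N,V,\mu,\sigma)$ on an open subset consists of two vector fields $N,V$ tangent to the planes $\{t=\mathrm{const}\}$ and two functions $\mu,\sigma$. Put $W=\partial_t+V$. The \emph{first} and \emph{second errors} of $\Xi$ are
$$[W,N]\qquad\text{and}\qquad W\mu+N\sigma .$$
Here $N$ and $\mu$ play the roles of the normal component and the quotient function of \cite{BS,ABS}.

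\begin{lem}\label{l.commute}
Let $\Xi$ be a $C^1$ quadruple whose errors vanish, and let $\sigma_0$ be a constant with $\sigma+\sigma_0>0$. Then
$$Y=\frac{W}{\sigma+\sigma_0}\qquad\text{and}\qquad X=N+\left(\mu-\tfrac12\right)Y$$
commute, $Y$ has no zero, and the collinearity locus is $\Zero(N)$.
\end{lem}

\begin{proof}
We have
$$[X,Y]=[N,Y]-(Y\mu)Y=\frac{[N,W]}{\sigma+\sigma_0}-\frac{N\sigma+W\mu}{(\sigma+\sigma_0)^2}\,W=0.$$
The other claims hold because $Y$ is transverse to the planes and $N$ is tangent to them.
\end{proof}

\subsection{Diffeomorphisms of the interval}

We need a flat action of the affine group. Such actions are well known; compare \cite{Tu}.

\begin{lem}\label{l.affine}
There are smooth vector fields $\xi,\eta$ on the $y$-axis, supported in $[-\frac12,\frac12]$, with $\eta\neq0$ and $[\xi,\eta]=\eta$.
\end{lem}

\begin{proof}
On $(-\frac12,\frac12)$ put $s=\tan\pi y$ and $u=\sinh\sinh s$, and take $\eta=\partial_u$, $\xi=-u\partial_u$. Their coefficients in the coordinate $y$ are the products of $(\pi(1+s^2)\cosh s)^{-1}$ by $1/\cosh\sinh s$ and by $-\tanh\sinh s$. These decay exponentially in $|s|$ with all their derivatives, so they are flat at $y=\pm\frac12$.
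\end{proof}

We fix $\xi$ and $\eta$ once and for all.

\begin{thm}\label{t.BIP}
There is an integer $m_0$ such that every compactly supported smooth diffeomorphism of $(-1,1)$ is a product of at most $m_0$ conjugates, in that group, of $\exp(\eta)$ and $\exp(-\eta)$.
\end{thm}

Indeed, this group is simple (Epstein, Mather, Thurston; see \cite{Ba,Th}), so the least number of such factors is a conjugation-invariant norm. Burago, Ivanov and Polterovich \cite{BIP} proved that every conjugation-invariant norm on the identity component of the group of compactly supported diffeomorphisms of an open ball is bounded.

\subsection{Strategy of the proof}

Think of a quadruple as a planar flow $N$ which changes with time, and call the value of $\mu$ at a zero of $N$ its \emph{level}. If the errors vanish, each zero keeps its level. To obtain a non-zero index we want a region which a saddle enters at level $0$, and which a saddle leaves at level $1$.

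We build this region out of small copies of itself, $k$ of which raise a level by $1/k$. The saddle leaving one copy must then be handed to the next one. This requires cutting the planar flow along transversals and gluing it back differently, but only a bounded number of times. Each cut produces an error, which we make extremely small and then push out of the manifold along the orbits of $N$.

The copies turn $\ell$ times around $\T$, which slows their motion by the factor $\ell$. They fit at scale $r$ as soon as $k\ell r^2$ is small. The regularity asks for $k>r^{-1-\alpha}$ and $\ell>r^{-\beta}$, whence the condition $\alpha+\beta<1$.

\section{Cutting and pasting planar flows}\label{s.cut}

\subsection{Pictures and chains}

A \emph{picture} is a pair $E=(N,\mu)$, formed by a smooth vector field and a smooth function on $\R^2$, which is \emph{straight}, i.e.\ equal to $(\partial_x,0)$, outside a compact set. It may carry \emph{marks}: finitely many orientation-preserving embeddings of closed rectangles, with disjoint images. The \emph{support} of $E$ is the union of these images and of the closure of the set where $E$ is not straight. The \emph{lift} of $E$ is the vector field $N+\mu\partial_u$ on $\R^3=\{(x,y,u)\}$. We allow two moves.

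\paragraph{Isomorphisms --} Let $h$ be a diffeomorphism and $\tau$ a function of $\R^2$, both smooth and compactly supported, with $\tau=0$ near the marks. Replace $E$ by
$$\big(h_*N,\ (\mu+N\tau)\circ h^{-1}\big)$$
and compose the marks with $h$. This amounts to pushing the lift forward by $(z,u)\mapsto(h(z),u+\tau(z))$.

\paragraph{Surgeries --} Let $\gamma$ be a smooth function such that the strip $\{|x-\gamma(y)|\leq5\}$ misses the marks. Suppose that on this strip $\mu=0$ and, in the coordinates $(x-\gamma(y),y)$, we have $N=\partial_x+v\,\partial_y$ with $v$ compactly supported in the interior. Replace $v$ by any other such function.

\medskip
A \emph{chain} is a finite sequence of moves. It induces a bijection between the zeros of its first and last pictures. We write $E\approx E'$ when $E$ and $E'$ are joined by a chain \emph{whose number of surgeries is bounded by an absolute constant}, independent of all the data in the statement at hand. Transitivity will only be used a bounded number of times.

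Let $\cG$ be the group of smooth diffeomorphisms
$$(a,g,b):(x,y,u)\mapsto\big(x+a(y),\,g(y),\,u+b(y)\big)$$
which are the identity for large $|y|$. We write $g$ for $(0,g,0)$. A \emph{transition} from $T_-\in\cG$ to $T_+\in\cG$ is a diffeomorphism $H(z,u)=(h(z),u+\tau(z))$ equal to the identity for large $|y|$, to $T_-$ for $x\ll0$, and to $T_+$ for $x\gg0$. Any two elements are joined by a transition: follow an isotopy in $\cG$ slowly enough as $x$ increases. Transitions act on pictures through their lifts.

\begin{lem}\label{l.transition}
If $H$ is a transition with $\tau=0$ near the marks of $E$, then $H_*E\approx E$.
\end{lem}

\begin{proof}
Two such transitions with the same ends differ by an isomorphism, so we may choose $H$ freely once its ends are given. By composition and symmetry we may assume $T_-=\id$.

Every element of $\cG$ is a product of five elements of the form $LgL^{-1}$ with $L\in\cG$. Indeed, given $a$, let $g(y)=y+\eps a(y)$ with $\eps$ small, and let $a_1$ be compactly supported and equal to $y/\eps$ on an interval containing the support of $a$. Then $a_1\circ g-a_1=a$, so $(a,\id,0)$ is a commutator of $g$ and $(a_1,\id,0)$. The same applies to $(0,\id,b)$. Hence we may assume $T_+=LgL^{-1}$.

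Take an isomorphism $H_0$, supported far to the right of $E$, which equals $L^{-1}$ on a very wide vertical band. Then $H_{0*}E$ is straight on a vertical strip $\Sigma$ of width $10$ in the image of this band. Let $G(x,y,u)=(x,g_x(y),u)$ be a transition from $\id$ to $g$ which varies only inside $\Sigma$. Replacing $\partial_x$ by $G_*\partial_x$ in $\Sigma$ is a surgery. Its result is $H_*E$, where $H$ equals $H_0$ on the left of $L(\Sigma)$, $G\circ H_0$ on $L(\Sigma)$, and $H_0\circ T_+$ on the right.
\end{proof}

\subsection{Sums}

The \emph{sum} $E_1+\dots+E_p$ is obtained by placing translates of the $E_i$, with their marks, in disjoint horizontal bands, in this order. The bounds in the next lemma do not depend on the number of terms.

\begin{lem}\label{l.sum}
\begin{enumerate}
\item Up to $\approx$, a sum does not depend on the translations used. Any two shuffles of two given lists of pictures have equivalent sums.
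\item If $E_i\approx E_i'$ for every $i$, then $\sum E_i\approx\sum E'_i$.
\item Let $E'=(N',\mu')$ have no marks, let $E''=(N'',\mu'')$, and let $x_1\leq x_2$. Suppose that $N'-\partial_x$ is supported in $\{x<x_1\}$, $\mu'$ in $\{x<x_2\}$ and $\mu''$ in $\{x>x_1\}$, while the marks and the support of $N''-\partial_x$ lie in $\{x\geq x_2\}$. Then
$$(N'+N''-\partial_x,\ \mu'+\mu'')\approx E'+E''.$$
\end{enumerate}
\end{lem}

\begin{proof}
(1) There is an element of $\cG$ which acts on each band by a prescribed translation, as long as their order is kept. So the first claim follows from Lemma \ref{l.transition}.

Next, if a picture is straight and unmarked on a vertical strip of width $10$, we can apply any $g$ to the part on its right. To do so, use a transition $G$ as in the previous proof, and remove $G_*\partial_x$ from the strip by one surgery. To pass from one shuffle to another, space out the first list, move the second far to the right, adjust the heights of its terms in this way, and move it back.

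(2) Put the chains in disjoint bands and give them the same number of surgeries by adding trivial ones. Their strips can then be joined up, so the chains run simultaneously.

(3) Let $N'_s$ be the flow of $N'$, and for $d>0$ put
\begin{equation}\label{e.slide}
h(z)=N'_d(z)-(d,0),\qquad \tau=\int_0^d\mu'\circ N'_s\,ds .
\end{equation}
Both are compactly supported, $h$ is the identity on $\{x\geq x_1\}$, and $\tau$ vanishes near $\{x\geq x_2\}$. Since $\mu'+N'\tau=\mu'\circ N'_d$, this isomorphism slides $E'$ to the left by $d$ and leaves $E''$ unchanged. For large $d$ we can then move $E''$ upwards as in (1).
\end{proof}

\subsection{Plugs and cells}

Fix a smooth function $f$ on $\R$ which is negative on $(0,1)$, positive outside $[0,1]$, equal to $-x^3$ near $0$, to $(x-1)^3$ near $1$, and to $1$ outside $[-1,2]$. Fix a smooth function $\varphi$ equal to $1$ near $(-\infty,0]$ and to $0$ near $[1,\infty)$.

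A \emph{plug} is an unmarked picture whose bounded orbits form an arc, near which there are coordinates making the arc equal to $[0,1]\times\{0\}$ and
$$N=\lambda\big(f(x)\partial_x\pm y^3\partial_y\big),\qquad \mu=p+(q-p)\varphi(x),$$
with constants $\lambda>0$ and $p,q\in\R$. With the sign $+$ the arc runs from a source of level $p$ to a saddle of level $q$, and the plug has \emph{type} $A(p,q)$. With the sign $-$ it runs from a saddle of level $p$ to a sink of level $q$, and the type is $B(p,q)$.

\begin{lem}\label{l.plug}
Two plugs of the same type are equivalent under $\approx$.
\end{lem}

\begin{proof}
We treat type $A$; type $B$ is symmetric under time reversal.

We first conjugate the lifts near the arcs. Let $\lambda,\lambda'$ be the two constants and $\omega=\sqrt{\lambda/\lambda'}$. The map $x\mapsto\omega x$ takes $\lambda f\partial_x$ to $\lambda'f\partial_x$ near $0$. Extend it by the flows to a conjugacy $h_1$ on $(0,1)$. Near $1$ it differs from $x\mapsto1+\omega(x-1)$ by a time map of the flow, so it extends smoothly across $1$. Put $h(x,y)=(h_1(x),\pm\omega y)$, with the sign for which $h$ preserves the orientation of the plane. The equation
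$$\lambda f\tau'=(q-p)(\varphi\circ h_1-\varphi)$$
has a smooth solution $\tau(x)$, because its right side vanishes near $0$ and $1$. The pair $(h,\tau)$ is the local conjugacy.

Let $O=(-\eps,1+\eps)\times(-\eps,\eps)$. Orbits enter $O$ only through its left side. The orbit entering along $y=0$ is unbounded, so it comes from the far left. For small $\eps$, it follows that every orbit entering $O$ comes from the far left without having met $O$ before. The same holds for the rectangle $h(O)$. Thus the conjugacy extends by the flows to the saturations of these rectangles.

On the far left the extension commutes with $\partial_x$ and $\partial_u$. So it has the form $(x+a(y),g(y),u+b(y))$ for $y$ in an interval, with $g$ increasing. After shrinking $O$, this is the restriction of some $T_-\in\cG$. Use $T_-$ and the flows to extend the conjugacy to all orbits coming from the far left. Every other orbit accumulates on the arc in the past, and therefore meets $O$.

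We obtain a global conjugacy between the lifts. It is the identity for large $|y|$, and on the far right it again commutes with $\partial_x$ and $\partial_u$. It is therefore a transition, and Lemma \ref{l.transition} applies.
\end{proof}

We use $A(p,q)$ and $B(p,q)$ to denote any plugs of these types. Let $\chi:\R\to[0,1]$ be smooth, compactly supported and equal to $1$ on $[-1,2]$. On an auxiliary plane consider
\begin{equation}\label{e.cell}
\big(1-\chi(x_2)(1-f(x_1))\big)\partial_{x_1}+\big(1-\chi(x_1)(1-f(x_2))\big)\partial_{x_2}.
\end{equation}
This field is constant outside a compact set and equals $f(x_1)\partial_{x_1}+f(x_2)\partial_{x_2}$ on $[-1,2]^2$. Its $i$-th component is positive when $x_i\notin[0,1]$. So its bounded orbits fill the square $[0,1]^2$. Its zeros are a source $(1,1)$, two saddles $(1,0)$ and $(0,1)$, and a sink $(0,0)$.

A \emph{cell with levels $(p,q,q',p')$} is an unmarked picture with the following form in some affine coordinates $(x_1,x_2)$. The field $N$ is a positive constant multiple of \eqref{e.cell}. Near the square, $\mu$ is affine in each of $\varphi(x_1)$ and $\varphi(x_2)$, and takes the values $p,q,q',p'$ at the four zeros, in the above order.

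\begin{lem}[Flip lemma]\label{l.flip}
A cell $E$ with levels $(p,q,q',p')$ satisfies
$$E\approx A(p,q)+B(q',p')\approx A(p,q')+B(q,p').$$
\end{lem}

\begin{proof}
The field \eqref{e.cell} points out of the region $\{x_2<-1\}\cup\{x_1>\frac12,\ x_2<2\}$ along its whole boundary. Round the two corners of this boundary, and bend its ends, far away, onto a vertical line of the $(x,y)$-plane. We get a curve transverse to $N$, with the edge $\{1\}\times[0,1]$ upstream and the edge $\{0\}\times[0,1]$ downstream.

A compactly supported diffeomorphism takes a thin flow box around this curve to a vertical band on which $N=\partial_x$. Adding a suitable $N\tau$, with $\tau$ supported in the band, makes $\mu$ vanish near its central line. By Lemma \ref{l.sum}(3), $E$ is equivalent to the sum of the pictures on the two sides. The bounded orbits of each of them form one of the two edges. So they are plugs of types $A(p,q)$ and $B(q',p')$. Exchanging $x_1$ and $x_2$ gives the other decomposition.
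\end{proof}

In particular, cells with the same levels are equivalent. Let $C(c,c')$ denote any cell with levels $(c,c',c,c)$. For an integer $k\geq1$ put
$$c_i=\max\left(0,\tfrac{i-k}{k}\right)\quad(0\leq i\leq2k),\qquad \delta_i=c_{i+1}-c_i\in\left\{0,\tfrac1k\right\}.$$

\begin{prop}[Exchange of saddles]\label{p.exchange}
We have
$$\sum_{i=0}^{2k-1}C(c_i,c_{i+1})\approx C(0,1)+\sum_{i=1}^{2k-1}C(c_i,c_i).$$
\end{prop}

\begin{proof}
We use Lemma \ref{l.sum} throughout. Split each cell on the left as $A(c_i,c_{i+1})+B(c_i,c_i)$. The first $k$ cells provide $k$ plugs $B(0,0)$. Pair them with the last $k$ plugs of type $A$ and flip each pair:
$$\sum_{i=k}^{2k-1}A(c_i,c_{i+1})+k\,B(0,0)\approx\sum_{i=k}^{2k-1}A(c_i,0)+\sum_{i=k}^{2k-1}B(c_{i+1},0).$$
Move the last term $B(1,0)$ to the front of the second list, pair the two lists again, and flip back. Since $c_k=0$, the result is
$$A(0,1)+\sum_{i=k+1}^{2k-1}A(c_i,c_i)+k\,B(0,0).$$
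Reassembling the cells proves the proposition.
\end{proof}

\section{The model}\label{s.model}

\subsection{The domain and its copies}

We use integers $k\geq1$ and $\ell\geq4m+2$, and real numbers $S\geq6$ and $r>0$. The integer $m$ is an absolute constant, determined in Step 2 below.

\paragraph{The domain --} Let $Q=[-10,6]\times[-1,1]$. Define its subrectangles
$$P=\{x\leq-7\},\qquad R=\{x\geq-7\},\qquad \Pi=\{|x|\leq1\},\qquad Q^\pm=\{\pm x\geq1\}.$$
We call $\Pi$ the \emph{neck}. Put $I_j=[j/\ell,(j+1)/\ell]\subset\T$. The intervals $I_{4\nu-1}$, $1\leq\nu\leq m$, are the \emph{windows}. Our manifold is
$$\cV=(\Int Q\times\T)\setminus\Big((P\times I_0)\cup\bigcup_{\nu=1}^m\Pi\times I_{4\nu-1}\Big).$$
For $t$ in the interior of $I_j$, its slice is the interior of a set $D_j$. Here $D_0=R$, $D_j=Q^-\sqcup Q^+$ if $I_j$ is a window, and $D_j=Q$ otherwise.

Let $\Delta_{\nu,n}\subset I_{4\nu-1}$ be the interval of length $\ell^{-n-1}$ whose points have $4\nu-1,3,\dots,3$ as their first $n+1$ digits in base $\ell$. For $t\in\Delta_{\nu,n}$, the points $\ell t,\dots,\ell^nt$ all lie in the first window $I_3$.

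\paragraph{The initial quadruple --} Fix a cell $(N^0,\mu^0)$ with levels $(0,1,0,0)$, supported in $(-10,-8)\times(-\frac12,\frac12)$. Let $\theta$ be a smooth non-decreasing function on $[0,1]$, equal to $0$ near $[0,1/\ell]$, to $1$ near $[2/\ell,1]$, and to $\frac12$ at exactly one point. Then
$$\Xi^0=(N^0,\ 0,\ \theta(t)\mu^0,\ 0)$$
is smooth on $\cV$, because its jump at $t=0$ lies in $P\times I_0$. Its errors are $0$ and $\theta'\mu^0$.

The zeros of $N^0$ in $\cV$ form four arcs. Their endpoints at $t=1/\ell$ are the \emph{entrances} of $\cV$, and those at $t=1$ are its \emph{exits}. On the removed sets $\Pi\times I_{4\nu-1}$ we extend quadruples by $(\partial_x,0,0,0)$.

\paragraph{Copies --} A \emph{copy} is a smooth embedding $J:\cV\to\cV$ of the form $J(z,t)=(\iota_t(z),\ell t)$, with relatively compact image. We require that $\iota_t$ be a direct similarity of ratio $r$ on each component of the slice, with bounded derivatives in $t$. Given copies $J_0,\dots,J_{2k-1}$, put $\cV_i=J_i(\cV)$ and
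$$J_i^\sharp(N,V,\mu,\sigma)=\Big(\tfrac1S J_{i*}N,\ \ \tfrac1\ell J_{i*}(\partial_t+V)-\partial_t,\ \ c_i+\delta_i\,\mu\circ J_i^{-1},\ \ \tfrac{\delta_iS}{\ell}\,\sigma\circ J_i^{-1}\Big).$$
This is a quadruple on $\cV_i$. Its errors are the images of the original ones, multiplied by $1/(\ell S)$ and by $\delta_i/\ell$ respectively. The entrances and exits of $\cV_i$ are the corresponding endpoints of the images of the four arcs.

Finally, fix a smooth function $\kappa(x)$ equal to $0$ for $x\leq2$ and to $1$ for $x\geq3$.

\begin{prop}[The model]\label{p.model}
There are absolute constants $m$ and $\eps_0>0$ with the following property. If $k\ell r^2\leq\eps_0$, there exist copies $J_0,\dots,J_{2k-1}$ with disjoint images and smooth quadruples $\Xi_n=(N,V,\mu,\sigma)$ on $\cV$, $n\geq0$, satisfying the statements below. The implied constants do not depend on $n$.
\begin{enumerate}
\item $\Xi_n=J_i^\sharp\Xi^0$ on $\cV_i$. The difference $\Xi_n-\Xi^0$ has compact support in $\cV$, and its $C^2$ norm is $O(1+n^2)$.
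\item The set $[-3,3]\times[-1,1]\times I_{4\nu-1}$ misses the $\cV_i$, and on it
$$\mu=0,\qquad N=\partial_x+e^{-n^2}\zeta_{\nu,n}(t)\kappa'(x)\eta ,$$
where $\zeta'_{\nu,n}$ is supported in the interior of $\Delta_{\nu,n}$ and has $C^2$ norm $O(\ell^{3n})$. Outside the $\cV_i$, the second error vanishes and the first is $\sum_\nu e^{-n^2}\zeta_{\nu,n}'\kappa'\eta$.
\item For all $i,\nu$ there is an embedding $\iota:Q\to\Int Q$ such that $J_i(z,t)=(\iota(z),\ell t)$ for $t\in\Delta_{\nu,1}$. It has the form $(Sx,g(y))$ for $|x|\leq1/S$, and it maps the rest of $\Pi$ outside $\Pi$. The set $\iota(\Pi)\times I_3$ misses all the $\cV_{i'}$. On this set $N=\iota_*\partial_x/S$, and $\mu\circ\iota$ depends on $x$ only.
\item The zeros of $N$ outside the $\cV_i$ form finitely many arcs transverse to the planes. Each ends at an entrance of some $\cV_i$ or at an exit of $\cV$. Those starting at the entrances of $\cV$ end at the entrances of $\cV_0$.
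\end{enumerate}
\end{prop}

Item 3 says that, at suitable times, the neck of each copy is stretched across the neck of $\cV$. This is how the errors of Item 2 will leave the manifold.

\subsection{Proof of Proposition \ref{p.model}}

\paragraph{Step 1. A chain in the plane --} Let $\psi(x,y)=\psi_1(x)\psi_2(y)$ be smooth and compactly supported, with both factors equal to $1$ near $Q$. Let $K(c,d)$ be the image of $(N^0/S,\,c\psi+d\mu^0)$ under $(x,y)\mapsto(Sx,y)$. It is a picture. For $0\leq i<2k$ and $j\in\Z/\ell\Z$, let $K_{ij}$ be $K(c_i,0)$ if $j=1$ and $K(c_i,\delta_i)$ otherwise. Mark it by the restriction of $(x,y)\mapsto(Sx,y)$ to $D_j$. Put
$$E=(N^0,0)+\sum_{j=0}^{\ell-1}\sum_{i=0}^{2k-1}K_{ij}.$$
Let $E'$ be obtained from $E$ by three changes:
\begin{itemize}
\item the first term becomes $(N^0,\mu^0)$;
\item each $K_{i0}$ becomes $K(c_i,0)$, with the same mark;
\item each term $(i,j)$ is then translated, with its mark, to the place of the term $(i,j+1)$.
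\end{itemize}

We claim that $E\approx E'$. Write $\psi=\psi^-+\psi^+$ with supports in $\{x<-7\}$ and $\{x>-8\}$ respectively. By Lemma \ref{l.sum}(3), the picture $K(c,d)$ marked by $R$ is equivalent to $C(c,c+d)+F(c)$, where the marked picture $F(c)$ does not depend on $d$. Detach the cells of all the $K_{i0}$ in this way, and apply Proposition \ref{p.exchange} to them. Swap the resulting cell $C(0,1)$ with the first term of $E$, which is a cell $C(c_0,c_0)$. Then reattach the cell $C(c_i,c_i)$ to $F(c_i)$ for each $i$. This makes the first two changes. The third is a shuffle, so the claim holds.

This chain takes the four zeros of the first term of $E$ to the place $(0,1)$. The bound on its number of surgeries does not depend on $m,k,\ell$ or $S$.

We add one trivial surgery at the beginning. If $I_j$ is a window, let its strip be vertical in the band of $K_{ij}$, and centred on the image of $\{x=0\}$. In the other bands let it pass to the right of the supports. In the band of such a $K_{ij}$, with coordinates centred accordingly, the image of the neck is $\{|x|\leq S,\ |y|\leq1\}$. For $|x|\leq S$ we have $N=\partial_x$ and $\mu=c_i\psi_2(y)$. Choose $\tau_1$ supported in $(-6,6)$ with $\tau_1'=-1$ on $[-5,5]$. The isomorphism given in these bands by $h=\id$ and $\tau=c_i\psi_2(y)\tau_1(x)$ makes the strip straight. On each neck, $\mu$ still depends on $x$ only. Apply this isomorphism, perform the trivial surgery, and apply the inverse isomorphism.

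\paragraph{Step 2. Placing the chain in $Q$ --} We make four adjustments.

(a) Arrange that the first term is at its original height, and translate the whole chain far to the right. Precede and follow it by the isomorphisms \eqref{e.slide} which slide the first term from $P$ and back to $P$. These are supported in $\{x>-10\}$.

(b) The function $\gamma$ of each strip may be assumed non-negative and compactly supported. Conjugate the corresponding surgery by a diffeomorphism, compactly supported in $\{x>-10\}$, which equals $(x-\gamma(y),y)$ on the strip. All surgeries now take place in $\{|x|\leq5\}$.

(c) Change $y$ by a diffeomorphism $\R\to(-1,1)$ which is the identity on $[-\frac12,\frac12]$. Then pull everything back by $(x,y)\mapsto(x+\Lambda\chi_1(x)\chi_2(y),y)$. Here $\chi_1$ increases from $0$ to $1$ inside $(5,\frac{11}2)$, the function $\chi_2\geq0$ is compactly supported in $(-1,1)$ and equal to $1$ on all the supports, and $\Lambda$ is large. All pictures and isomorphisms are now supported in $\Int Q$. In the first and last pictures, the terms $(i,j)$ lie in $\{x>5\}$.

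(d) Call a surgery \emph{standard}, of sign $\epsilon\in\{0,\pm1\}$, if it replaces $\partial_x$ by $\partial_x+\epsilon\kappa'(x)\eta$ on $\{|x|\leq4\}$ and changes nothing else. A field $\partial_x+v\partial_y$ on the strip is determined by its holonomy $g$, up to an isomorphism supported in the strip. For any compactly supported $g_1$ we may thus assume that it has holonomy $g_1$ over $[-5,-4]$, is straight over $[-4,4]$, and has holonomy $gg_1^{-1}$ over $[4,5]$. A standard surgery then turns $g$ into $gg_1^{-1}\exp(\epsilon\eta)g_1$. By Theorem \ref{t.BIP}, each surgery can be replaced by isomorphisms and at most $m_0$ standard surgeries. We leave the first, trivial, surgery as it is.

After adding surgeries of sign $0$ we obtain an absolute constant $m$ and a chain
$$G_0\to G_1\rightsquigarrow G_1'\to G_2\rightsquigarrow\dots\rightsquigarrow G_m'\to G_{m+1}.$$
Each $\to$ is an isomorphism supported in $\Int Q$. Each $G_\nu\rightsquigarrow G'_\nu$ is a standard surgery of some sign $\epsilon_\nu$, with the marks outside $\{|x|\leq5\}$. We have $\epsilon_1=0$.

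\paragraph{Step 3. Moving the marks rigidly --} There are at most $4k\ell$ marked rectangles. Choose a base point in each. Put $\varrho=17r$, which exceeds $r\,\mathrm{diam}\,Q$, and call \emph{sites} the points of $10\varrho\,\Z^2\cap Q$ at distance at least $10\varrho$ from $\partial Q$. The marks are \emph{parked} if they are direct similarities of ratio $r$ sending the base points to distinct sites.

If $\eps_0$ is small, each component of $Q\setminus\{|x|\leq5\}$ contains more than $4k\ell$ sites at distance at least $10\varrho$ from its boundary. So we can park the marks of $G_\nu$ and $G'_\nu$ by applying to both a diffeomorphism supported in the interior of these components. To $G_0$ and $G_{m+1}$ we apply one diffeomorphism, supported in $\Int Q\cap\{x>5\}$, which parks the whole embedded rectangle $Q$ of each place $(i,j)$. We keep the same names for the new pictures.

A \emph{rigid motion} is a smooth path of marks which are direct similarities of ratio $r$, with disjoint images in $\Int Q$. We claim that for each isomorphism $(h,\tau)$ of the chain there is an isotopy $h_s$ from $\id$ to $h$, supported in $\Int Q$, which moves the marks rigidly.

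By Smale's theorem \cite{Sm} there is some such isotopy, if we drop rigidity. It induces a path in the space of marks. This space is homotopy equivalent to the space of configurations of points, each with a direction. Parked rectangles can turn on the spot, and can travel one at a time along the corridors between the sites. These motions join any two parked positions and generate the framed pure braid group. Hence every homotopy class of paths between parked positions contains a rigid motion. The same holds at $G_0$ and $G_{m+1}$, since the two halves $Q^\pm$ of a parked rectangle can be pulled apart and parked by a rigid motion. Lifting the homotopy by the isotopy extension theorem proves the claim.

\paragraph{Step 4. Running the chain in time --} During $I_0$ we keep the picture $G_0$, with $V=0$ and $\sigma=0$. Likewise we keep $G_{m+1}$ after $I_{4m+1}$. The functions $s,\lambda,\zeta$ of $t$ used below are constant near the endpoints of the $I_j$.

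During $I_{4\nu-3}$, $1\leq\nu\leq m+1$, we run the $\nu$-th isomorphism $(h,\tau)$. If it starts from $(\bar N,\bar\mu)$, let $s(t)$ go from $0$ to $1$ and put
$$N=h_{s*}\bar N,\quad V=s'\,(\partial_sh_s)\circ h_s^{-1},\quad \mu=(\bar\mu+s\bar N\tau)\circ h_s^{-1},\quad\sigma=-s'\,\tau\circ h_s^{-1}.$$
Both errors vanish, and $\sigma=0$ near the marks.

During $I_{4\nu-2}\cup I_{4\nu-1}\cup I_{4\nu}$ we run the $\nu$-th surgery. If $\epsilon_\nu=0$, nothing moves and $\zeta_{\nu,n}=0$. Otherwise nothing moves outside $\{|x|\leq4\}$, and inside we put $\mu=\sigma=0$ and
\begin{equation}\label{e.surgery}
N=\partial_x+\lambda(t)\rho'(x)\xi+e^{-\lambda(t)}\zeta(t)\kappa'(x)\eta,\qquad V=\lambda'(t)\rho(x)\xi .
\end{equation}
Here $\rho$ is supported in $(-4,4)$ and equals $1$ on $[-3,3]$. The function $\lambda$ is $n^2$ times a fixed function which rises from $0$ to $1$ in $I_{4\nu-2}$, equals $1$ on the window, and returns to $0$ in $I_{4\nu}$. The function $\zeta=\zeta_{\nu,n}$ is a fixed step from $0$ to $\epsilon_\nu$, rescaled so as to vary inside $\Delta_{\nu,n}$. Since $[\xi,\eta]=\eta$ and $\rho\kappa'=\kappa'$, we have
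$$\partial_tN=\lambda'\rho'\xi+(\zeta'-\lambda'\zeta)e^{-\lambda}\kappa'\eta,\qquad [V,N]=-\lambda'\rho'\xi+\lambda'\zeta e^{-\lambda}\kappa'\eta .$$
So the first error is $e^{-n^2}\zeta'\kappa'\eta$.

Let $\iota_{ij,t}:D_j\to Q$ be the position at time $t\in[0,1]$ of the mark of $K_{ij}$. It does not depend on $n$. Define
$$J_i\Big(z,\frac{j+t}{\ell}\Big)=(\iota_{ij,t}(z),t).$$
The marks $\iota_{ij,1}$ and $\iota_{i,j+1,0}$ are restrictions of one similarity. The marks stay in $\Int Q$, lie in $\{x>5\}$ during $I_0$, and miss the neck during the windows. So the $J_i$ are copies with disjoint images.

Finally, add to $\mu$ the functions
$$\delta_i\,\theta\Big(\frac{1+t}{\ell}\Big)\,\mu^0\circ\iota_{i1,t}^{-1},$$
which are supported inside the marks. This defines $\Xi_n$. With this addition, the pictures at $t=1$ and $t=0$ agree on $R$. On $P$ they are $(N^0,\mu^0)$ and $(N^0,0)$. Hence $\Xi_n$ is smooth on $\cV$ and agrees with $\Xi^0$ outside a compact subset. By construction it equals $J_i^\sharp\Xi^0$ on $\cV_i$. It depends on $n$ only through \eqref{e.surgery}, which gives the bounds in Items 1 and 2.

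For Item 3, let $\iota$ be the embedding of the whole of $Q$ in the term $K_{i,4\nu-1}$, carried along to $G_1$. Its properties come from the choice of the first strip in Step 1. Item 4 holds because the moves induce bijections of the zeros, and the zeros of the first term go to the place $(0,1)$. \qed

\section{Proof of Theorem \ref{t.main}}\label{s.proof}

Choose $\alpha'>\alpha$ and $\beta'>\beta$ with $\alpha'+\beta'<1$, and put
$$k=\lceil r^{-1-\alpha'}\rceil,\qquad \ell=\lceil r^{-\beta'}\rceil,\qquad S=r^{-\alpha'}.$$
Then $k\ell r^2\to0$ as $r\to0$. Fix $r$ so small that Proposition \ref{p.model} applies.

\subsection{Iteration of the model}

For a word $w=i_1\dots i_n$ put $J_w=J_{i_1}\circ\dots\circ J_{i_n}$, $\cV_w=J_w(\cV)$ and $J_w^\sharp=J_{i_1}^\sharp\circ\dots\circ J_{i_n}^\sharp$. For words of a given length, the sets $\cV_w$ are disjoint.

Let $\Theta_0=\Xi^0$. Suppose that $\Theta_n=J_w^\sharp\Xi^0$ on $\cV_w$ for every word of length $n$. Define $\Theta_{n+1}$ by replacing it there with $J_w^\sharp\Xi_n$. By Item 1 of Proposition \ref{p.model}, $\Theta_{n+1}$ is smooth and the induction continues.

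\begin{lem}\label{l.limit}
The $\Theta_n$ converge in the $C^1$ topology to a quadruple $(N,V,\mu,\sigma)$, with $N,\mu$ of class $C^{1+\alpha}$ and $V,\sigma$ of class $C^{1+\beta}$. Its second error vanishes, and its first error is
\begin{equation}\label{e.error}
\sum_{n\geq0}\ \sum_{|w|=n}\ \sum_{\nu=1}^m(\ell S)^{-n}J_{w*}\big(e^{-n^2}\zeta'_{\nu,n}\kappa'\eta\big).
\end{equation}
\end{lem}

\begin{proof}
Locally, for $|w|=n$,
$$J_w^{-1}(z,t)=\big(r^{-n}O_w(t)(z-z_w(t)),\ \ell^{-n}t+\mathrm{const}\big),$$
where $O_w(t)$ is a rotation. The $p$-th factor of $J_w$ depends on $t$ through $\ell^{-p}t$. So the first two derivatives of $O_w$ and $z_w$ are bounded independently of $w$.

Up to a factor $O(1+n^2)$, the four components of $\Theta_{n+1}-\Theta_n$ are therefore bounded by the $n$-th powers of
$$\frac rS=r^{1+\alpha'},\qquad\frac r\ell\leq r^{1+\beta'},\qquad\frac1k\leq r^{1+\alpha'},\qquad\frac S{k\ell}\leq r^{1+\beta'},$$
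and each of the first two derivatives costs a factor $O(r^{-n})$. These differences are smooth and compactly supported. By interpolation, the $C^{1+\alpha}$ norms of the first and third components are $O((1+n^2)r^{n(\alpha'-\alpha)})$. The $C^{1+\beta}$ norms of the other two are $O((1+n^2)r^{n(\beta'-\beta)})$. This proves the convergence and the regularity.

The second error of $\Theta_n$ vanishes outside the $\cV_w$ with $|w|=n$, and is $O((k\ell)^{-n})$ on them. Its first error is the part of \eqref{e.error} with $|w|<n$. The errors pass to the $C^1$ limit.
\end{proof}

\subsection{Removing the error}

Let $|w|=n$ and $t\in\Delta_{\nu,n}$. By the definition of $\Delta_{\nu,n}$, each factor of $J_w$ is evaluated at a time to which Item 3 of Proposition \ref{p.model} applies. So $J_w$ extends to an embedding
$$J_w:Q\times\Delta_{\nu,n}\to Q\times\T,\qquad (z,t)\mapsto(\iota_w(z),\ell^nt),$$
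where $\iota_w$ is a composition of $n$ embeddings taken from a fixed finite set.

\begin{lem}\label{l.neck}
On $[-1,3]\times[-1,1]\times\Delta_{\nu,n}$, the function $\mu\circ J_w$ does not depend on $y$, and
$$J_w^*N=S^{-n}\big(\partial_x+e^{-n^2}\zeta_{\nu,n}\kappa'\eta\big).$$
Moreover, $J_w$ maps the part $\{|x|\leq S^{-n}\}$ of this set outside $\cV$.
\end{lem}

\begin{proof}
For $x>1$ this is Item 2 of Proposition \ref{p.model}, since the limit equals $J_w^\sharp\Xi_n$ on $\cV_w\setminus\bigcup_i\cV_{wi}$.

On the neck we use induction on $n$, the case $n=0$ being our convention. Write $J_w=J_{w'}\circ J_i$. By Item 3, $J_i$ maps the part $\{1/S<|x|\leq1\}$ into $\cV\setminus\bigcup\cV_{i'}$. On the image of this set under $J_{w'}$ the limit equals $J_{w'}^\sharp\Xi_{n-1}$, so Item 3 gives the claim there. The part $\{|x|\leq1/S\}$ is mapped by $(Sx,g(y),\ell t)$ into $\Pi\times\Delta_{1,n-1}$, where the induction hypothesis applies.
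\end{proof}

Put $\kappa_0(x)=\kappa(x+\frac52)$, and define
$$Z_{w,\nu}=\ell^{-n}J_{w*}\Big(e^{-n^2}\zeta'_{\nu,n}(t)\big(\kappa(x)-\kappa_0(S^nx)\big)\eta\Big).$$
The field in parentheses is compactly supported in the interior of the set of Lemma \ref{l.neck}. So $Z_{w,\nu}$ is smooth on $\R^2\times\T$ and tangent to the planes. Its $C^2$ norm is at most $C_0^{n+1}e^{-n^2}$, with $C_0$ independent of $w$. There are $(2k)^n$ words of length $n$, so $Z=\sum Z_{w,\nu}$ converges in the $C^2$ topology.

By Lemma \ref{l.neck}, $Z_{w,\nu}\,\mu=0$ and
$$[Z_{w,\nu},N]=(\ell S)^{-n}J_{w*}\Big(e^{-n^2}\zeta'_{\nu,n}\big(-\kappa'(x)+S^n\kappa_0'(S^nx)\big)\eta\Big).$$
The term containing $\kappa_0'$ is supported outside $\cV$. Hence, on $\cV$, we have $Z\mu=0$ and $[Z,N]$ is the opposite of \eqref{e.error}. Both errors of $(N,V+Z,\mu,\sigma)$ therefore vanish on $\cV$.

Since $\sigma$ is bounded, Lemma \ref{l.commute} provides commuting vector fields $X$ and $Y$ on $M=\cV$, with $Y$ nowhere zero. The field $Y$ is of class $C^{1+\beta}$, and $X$ is of class $C^{1+\alpha}$ because $\alpha\leq\beta$. As an open subset of a solid torus, $M$ embeds in $\R^3$.

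\subsection{Computation of the index}

The vector field $X^0=N^0+(\theta\mu^0-\frac12)\partial_t$ has exactly one zero in $\cV$. It lies at the saddle where $\mu^0=1$, at the time when $\theta=\frac12$. Near it, $X^0$ is the product of a planar saddle and of $(\theta-\frac12)\partial_t$. So its index is $-1$.

Outside a compact subset of $\cV$ we have $(N,\mu)=(N^0,\theta\mu^0)$. Let $U$ be a relatively compact open subset of $\cV$ containing this compact set and the zero of $X^0$. On $\partial U$,
$$X=N^0+\left(\theta\mu^0-\tfrac12\right)Y.$$
Deforming $Y$ linearly to $\partial_t$ keeps it transverse to the planes. This gives a homotopy from $X$ to $X^0$ without zeros on $\partial U$. Therefore $\Ind(X,U)=\Ind(X^0,U)=-1$.

\subsection{Absence of periodic orbits}

The collinearity locus is $\Zero(N)$, which is invariant under $Y$. Suppose that it contains a periodic orbit $\Gamma$. Since $t$ increases along $\Gamma$, its degree over $\T$ is positive. A closed curve in $\cV_w$ has degree divisible by $\ell^{|w|}$. So $\Gamma$ cannot be contained in sets $\cV_w$ with $|w|$ arbitrarily large, and it meets $\cV_w\setminus\bigcup_i\cV_{wi}$ for some $w$.

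By Item 4 of Proposition \ref{p.model}, $\Gamma$ then reaches an entrance of some $\cV_{wi}$ or an exit of $\cV_w$. In the second case it must come back into $\cV_w$. It can only do so through an entrance, because $N$ is a rescaling of $N^0$ outside a compact subset of $\cV_w$. In both cases $\Gamma$ passes through an entrance $p$ of some $\cV_{w'}$.

By Item 4 again, it next passes through entrances of $\cV_{w'0},\cV_{w'00},\dots$ without leaving $\cV_{w'}$. The times between these passages tend to infinity. Thus the whole future of $p$ lies in $\cV_{w'}$. Since $p\notin\cV_{w'}$, this contradicts periodicity. Theorem \ref{t.main} is proved. \qed

\section{Conclusion}\label{s.conclusion}

The construction has two limits, and each leaves a question.

\paragraph{Regularity --} The inequality $\alpha+\beta<1$ is used only to fit the copies in $Q$. We do not know whether it is optimal. In particular, we do not know whether there is a counterexample of class $C^{3/2}$.

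\paragraph{Completeness --} The errors of all generations are pushed into the removed boxes $\Pi\times I_{4\nu-1}$, and orbits of $Y$ run into these boxes in finite time. This is what lets the separatrices of $N$ change their endpoints from one time to another. Our argument therefore gives no counterexample among complete vector fields, for instance on a closed $3$-manifold.

\end{document}
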